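\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sabs}[1]{\lvert {#1} \rvert}
\newcommand{\snorm}[1]{\lVert {#1} \rVert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\bB}{{\mathbb{B}}}
\newcommand{\bu}{{\mathbf{u}}}
\newcommand{\sS}{{\mathcal{S}}}
\newcommand{\sQ}{{\mathcal{Q}}}
\newcommand{\sH}{{\mathcal{H}}}
\newcommand{\sL}{{\mathcal{L}}}
\newcommand{\sR}{{\mathcal{R}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}


\title[The range of the denominator invariants]{The range of the denominator invariants of proper maps of balls}
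\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lebl's normal form attaches to a rational proper map of balls of degree $d$ a list of spherical invariants, each at most $\frac{d-1}{2}$. We prove that the Euclidean norm of this list is at most $\bigl(\frac{1}{\sqrt2}+o(1)\bigr)d^{3/2}$, whatever the dimensions of the balls, and that the constant cannot be lowered below $\frac23$. Together with the sharp bound on the largest invariant, this estimate determines the set of possible lists up to a factor of $10$, in all degrees and all source dimensions. For cubic maps we determine the set exactly in every source dimension. We also find the exact degree needed for the denominator $1+\lambda(z_1^2+\cdots+z_n^2)$.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Write $\bB_n$ for the unit ball of $\C^n$. Forstneri\v{c}~\cite{Forstneric} proved that when $n\geq2$, a proper holomorphic map $\bB_n\to\bB_N$ that is smooth up to the boundary is rational. One would like to classify the rational proper maps up to \emph{spherical equivalence}, that is, up to composition with automorphisms of the two balls. The book of D'Angelo~\cite{DAngelo} surveys the subject. We write such a map as $\frac{P}{G}$ in lowest terms, and its \emph{degree} is the larger of $\deg P$ and $\deg G$. The target dimension $N$ is unrestricted throughout.

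Lebl~\cite[Theorem 1.1]{Lebl} showed that every rational proper map of degree $d$ is spherically equivalent to a map $\frac{P}{G}$ with $P(0)=0$ and
\begin{equation} \label{eq:normalform}
G(z)=1+\sum_{k=1}^n\sigma_kz_k^2+G_3(z)+\cdots+G_{d-1}(z),
\qquad
0\leq\sigma_1\leq\cdots\leq\sigma_n\leq\frac{d-1}{2},
\end{equation}
where $G_j$ is homogeneous of degree $j$. This form is unique up to unitary maps, and $\sigma=(\sigma_1,\ldots,\sigma_n)$ is a spherical invariant. Let $\sS_{n,d}\subset\R^n$ be the set of the invariants $\sigma$ of all rational proper maps of degree $d$ defined on $\bB_n$. It contains $0$, the invariant of $z^{\otimes d}$, and for $d\leq2$ it contains nothing else.

The earlier work on $\sS_{n,d}$ concerns cubic maps. Lebl~\cite[Proposition 5.1]{Lebl} proved that $\sS_{n,3}$ is semialgebraic and contains all sufficiently small $\sigma$. Danielsen-Jensen, Grundmeier, Al Helal, Kunz, Lebl, Xiao, and Zhu~\cite{Cubic} recently proved that $\sS_{2,3}$ is given by
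\begin{equation} \label{eq:n2}
\sigma_2<1,\qquad \sqrt{1-\sigma_1^2}+\sqrt{1-\sigma_2^2}>1 .
\end{equation}
For $n>2$ they showed that $\sum_k\sqrt{1-\sigma_k^2}>n-1$ is sufficient but not necessary, and they found the threshold $\sqrt{3/(n+2)}$ on the ray $\sigma_1=\cdots=\sigma_n$. For $d\geq4$ we know of no earlier restriction that goes beyond the one-variable estimate in \eqref{eq:normalform}. That estimate allows the Euclidean norm $\snorm{\sigma}$ to grow like $\sqrt{n}$. We prove that $\snorm{\sigma}$ is in fact bounded in terms of the degree alone, and that up to a universal factor there are no further restrictions.

\begin{thm} \label{thm:main}
Let $n\geq1$, $d\geq3$, and $\ell=\lfloor\frac{d-1}{2}\rfloor$.
\begin{enumerate}[(i)]
\item
Every $\sigma\in\sS_{n,d}$ satisfies
\begin{equation} \label{eq:upper}
\sigma_n<\ell
\qquad\text{and}\qquad
\snorm{\sigma}\leq\frac{(d-1)\bigl(1+\sqrt d\,\bigr)^2}{\sqrt{2d}} .
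\end{equation}
\item
A nonzero vector with $0\leq\sigma_1\leq\cdots\leq\sigma_n$ belongs to $\sS_{n,d}$ whenever
\begin{equation} \label{eq:lower}
\sum_{j=1}^{\ell}\sqrt{\frac{2j+1}{\snorm{\sigma}^2+2j\sigma_n^2}}>1 .
\end{equation}
In particular, the bound $\sigma_n<\ell$ is sharp for every $n$ and $d$, and if such a vector satisfies \eqref{eq:upper}, then $\frac{1}{10}\sigma\in\sS_{n,d}$.
\item
The number $\beta(d)=\sup\{\snorm{\sigma}:\sigma\in\sS_{n,d},\ n\geq1\}$ satisfies
\begin{equation*}
\frac23\leq\liminf_{d\to\infty}\frac{\beta(d)}{d^{3/2}}
\leq\limsup_{d\to\infty}\frac{\beta(d)}{d^{3/2}}\leq\frac{1}{\sqrt2}.
\end{equation*}
\end{enumerate}
\end{thm}

Thus the greatest possible size of the $k$th largest invariant is comparable to $d\min\{1,\sqrt{d/k}\}$, uniformly in $k$, $n$, and $d$. The norm bound matters when $n$ is large compared with $d$. In the opposite regime, \eqref{eq:lower} holds as soon as $\sigma_n<\sum_{j\le\ell}\sqrt{(2j+1)/(2j+n)}$, and this sum is $\ell-O(n\log d)$.

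The norm bound comes from an estimate for the zeros of the denominator. Let $d\gamma=\pi^{-n}e^{-\snorm{z}^2}dV$ be the standard Gaussian measure on $\C^n$.

\begin{thm} \label{thm:roots}
Let $\frac{P}{G}\colon\bB_n\to\bB_N$ be a rational proper map of degree $d\geq2$ in lowest terms, with $P(0)=0$ and $G(0)=1$. For $z\in\C^n$, factor $G(\zeta z)=\prod_{j=1}^{d-1}\bigl(1-a_j(z)\zeta\bigr)$. Then for every homogeneous polynomial $\chi$ of degree $\nu$,
\begin{equation*}
\int\sum_{j=1}^{d-1}\sabs{a_j}^2\,\sabs{\chi}^2\,d\gamma
\leq(d-1)\Bigl(1+\sqrt{\tfrac d2+\nu}\,\Bigr)^2\int\sabs{\chi}^2\,d\gamma .
\end{equation*}
\end{thm}

The absence of zeros in the ball gives only $\sabs{a_j(z)}\leq\snorm{z}$, and $\int\snorm{z}^2d\gamma=n$. To remove the dimension, we show in section~\ref{section:contraction} that the $a_j(z)$ are eigenvalues of a nearly contractive linear pencil, with eigenvectors that are polynomials of degree less than $d$. In section~\ref{section:bound} we integrate by parts in a metric adapted to these eigenvectors.

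For cubic maps the set of invariants can be described exactly in every dimension.

\begin{thm} \label{thm:cubic}
A vector with $0\leq\sigma_1\leq\cdots\leq\sigma_n$ belongs to $\sS_{n,3}$ if and only if there are positive numbers $b_1,\ldots,b_n$ such that
\begin{equation} \label{eq:cubic}
\sigma_j^2+\sum_{k\neq j}\frac{b_j}{b_j+2b_k}\,\sigma_k^2<1
\qquad\text{for } j=1,\ldots,n .
\end{equation}
Every such vector satisfies $\snorm{\sigma}^2<\frac{3n}{n+2}$, and this bound is sharp. In particular, $\beta(3)=\sqrt3$.
\end{thm}

When $n=2$, eliminating $b_1/b_2$ from \eqref{eq:cubic} gives \eqref{eq:n2}.

Our last result treats a standard example in all degrees. D'Angelo showed that the degree needed for the denominator $1+\lambda(z_1^2+z_2^2)$ tends to infinity as $\lambda\to1$, and that degree $3$ suffices for $\lambda<\frac{\sqrt3}{2}$; see \cite[Chapter 2]{DAngelo} and the account in~\cite{Lebl}. For $n\geq2$, let $C_k$ be the monic Gegenbauer polynomials, orthogonal for the weight $(1-x^2)^{(n-3)/2}$ on $(-1,1)$. Let $\xi_{n,k}$ be the largest zero of $C_k$.

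\begin{thm} \label{thm:invariant}
Let $n\geq2$, $d\geq3$, and $\lambda\geq0$. There is a rational proper map of degree $d$ that takes $0$ to $0$ and has denominator $1+\lambda(z_1^2+\cdots+z_n^2)$ in lowest terms if and only if $\lambda<\xi_{n,d}$. For $n=2$ the condition is $\lambda<\cos\frac{\pi}{2d}$.
\end{thm}

The case $d=3$, where $\xi_{n,3}=\sqrt{3/(n+2)}$, is the threshold from~\cite{Cubic}.

We do not determine $\sS_{n,d}$ exactly when $n\geq2$ and $d\geq4$, and we do not close the gap between the constants $\frac23\approx0.667$ and $\frac1{\sqrt2}\approx0.707$.

\section{Preliminaries on forms and denominators}

By a \emph{form} on a finite-dimensional complex vector space $E$ we mean a real linear combination $h=\sum\lambda_j\sabs{e_j}^2$, where $e_j\in E$ and $\sabs{e}^2=e\otimes\bar e$. Equivalently, $h$ is a Hermitian form on the dual space. When $E$ consists of polynomials, $h$ is a real polynomial, identified with its matrix of coefficients. We write $h\succeq0$ if $h$ is a sum of squares $\sabs{e_j}^2$. We say $h\succ0$ on $E$ if in addition the $e_j$ span $E$. Linear maps push forms forward and preserve $\succeq$. For a column $u$ of elements of $E$, put $\snorm{u}^2=\sum\sabs{u_j}^2$.

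We use two standard facts. The first is the Douglas factorization lemma, and the second follows by taking a Schur complement.
\begin{enumerate}[(A)]
\item If $\snorm{u}^2\preceq\snorm{v}^2$, then $u=Av$ for a matrix $A$ of norm at most $1$.
\item Let $E_0\subset E$. If $h_0\succ0$ on $E_0$ and the image of $h$ is $\succ0$ on $E/E_0$, then $h+Mh_0\succ0$ on $E$ for all large $M$.
\end{enumerate}

Put $X=\snorm{z}^2$, and let $V_k$ be the space of homogeneous polynomials of degree $k$ in $z$. We homogenize with an extra variable $t$. If $g\in\C[t,z]$ is homogeneous of degree $m$ and monic in $t$, let $R_k=R_k^g$ be the part of degree $k$ of $\C[t,z]/(g)$. Division by $g$ identifies $R_k$ with $\bigoplus_{j<m}t^jV_{k-j}$. Multiplication by $X$ or by $\sabs{t}^2$ takes forms on $R_{k-1}$ to forms on $R_k$.

\begin{lemma} \label{lemma:modg}
Let $\frac PG$ be as in Theorem~\ref{thm:roots}. Put $g=t^{d-1}G(z/t)$ and $p=t^dP(z/t)$. Then $g$ is a polynomial, monic in $t$, and it has no factor in common with $p$. At every zero $(t,z)\neq0$ of $g$ we have $\sabs{t}<\snorm{z}$. Moreover, there is a form $q$ on $R_{d-1}$ such that
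\begin{equation} \label{eq:modg}
(X-\sabs{t}^2)\,q=\snorm{p}^2\qquad\text{on } R_d .
\end{equation}
\end{lemma}

\begin{proof}
Since $P(0)=0$, we have $\deg G\leq d-1$; see \cite[Lemma 2.2]{Lebl}. Hence $\deg P=d$, so $t$ does not divide $p$, and $p$ and $g$ are coprime. The denominator has no zeros on $\overline{\bB_n}$ by the theorem of Cima--Suffridge~\cite{CS}; for $n=1$ see \cite[Lemma 2.3]{Lebl}. Finally, $\sabs{G}^2-\snorm{P}^2$ vanishes on the sphere and is therefore divisible by $1-X$. Homogenizing gives $\sabs{tg}^2-\snorm{p}^2=(\sabs{t}^2-X)q$, and we reduce modulo $g$.
\end{proof}

\section{A contraction modulo the denominator} \label{section:contraction}

In this section and the next, $g$, $p$, and $q$ are as in Lemma~\ref{lemma:modg}, and $m=d-1$. The roots of $g(\cdot,z)$ are $a_1(z),\ldots,a_m(z)$. For square matrices $A_1,\ldots,A_n$ we write $A(z)=\sum z_iA_i$.

If $q$ were a sum of squares $\snorm{u}^2$, then \eqref{eq:modg} and (A) would give $tu=A(z)u$ with $\sum A_iA_i^*\leq I$. This kind of ``lurking contraction'' argument was used by Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov, and Woerdeman~\cite{GKVW} to find contractive determinantal representations for multiples of zero-free polynomials. The form $q$ need not be a sum of squares. We show that it can be replaced by one without raising the degree.

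\begin{prop} \label{prop:contraction}
For every $\theta>1$ there are a column $u$ of elements of $R_{m}$ and square matrices $A_1,\ldots,A_n$ such that
\begin{equation} \label{eq:contraction}
tu=A(z)u\quad\text{in } R_{m+1},\qquad\sum_iA_iA_i^*\leq\theta I,
\end{equation}
and no irreducible factor of $g$ divides all the entries of $u$.
\end{prop}

\begin{proof}
Call a subspace of $R_m$ \emph{admissible} if for each $\theta>1$ it is spanned by a column $u$ satisfying \eqref{eq:contraction}. The zero subspace is admissible. Let $U$ be an admissible subspace of the largest dimension, and put
\begin{equation*}
E_0=R_m/U,\qquad E_1=R_{m+1}/(z_1U+\cdots+z_nU).
\end{equation*}
Multiplication by $z_i$, and by \eqref{eq:contraction} also multiplication by $t$, induce linear maps $E_0\to E_1$. We will show that the image of $q$ on $E_0$ is $\preceq0$. For this we may assume $E_0\neq0$.

First, no nonzero form $h\succeq0$ on $E_0$ satisfies $(X-\sabs{t}^2)h\succeq0$ on $E_1$. Suppose that $h=\snorm{v}^2$ does. By (A), $tv=B(z)v$ in $E_1$ with $\sum B_iB_i^*\leq I$. Given $\theta>1$, choose $u$ spanning $U$ and satisfying \eqref{eq:contraction} with a constant in $(1,\theta)$. Lift $v$ to $R_m$. Then $tv=B(z)v+B'(z)u$ for some matrix $B'(z)$ of linear functions, and so
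\begin{equation*}
t\begin{bmatrix}u\\ \delta v\end{bmatrix}
=\begin{bmatrix}A(z)&0\\ \delta B'(z)&B(z)\end{bmatrix}
\begin{bmatrix}u\\ \delta v\end{bmatrix}.
\end{equation*}
For small $\delta>0$ this relation satisfies \eqref{eq:contraction} with constant $\theta$. Hence $U$ and $v$ span a larger admissible subspace, a contradiction.

Consequently, the image under $X-\sabs{t}^2$ of a compact base of the cone $\{h\succeq0\}$ on $E_0$ is disjoint from the cone of sums of squares on $E_1$. Separate these two convex sets by a linear functional. It has the form $\sabs{e}^2\mapsto\snorm{e}_L^2$, where $\langle\cdot,\cdot\rangle_L$ is a positive semidefinite inner product on $E_1$, and
\begin{equation} \label{eq:separate}
\sum_i\snorm{z_ie}_L^2<\snorm{te}_L^2\qquad\text{for all nonzero } e\in E_0 .
\end{equation}
In particular, $e\mapsto\snorm{te}_L$ is a Hilbert norm on $E_0$. Diagonalize the image of $q$ as $\sum\lambda_j\sabs{e_j}^2$, with the $te_j$ orthonormal, and let $J=\{j:\lambda_j>0\}$. By \eqref{eq:modg}, $\sabs{t}^2q\preceq Xq$ on $E_1$. Evaluate this inequality on the functionals $\langle\cdot,te_j\rangle_L$ and sum over $j\in J$. Dropping the negative terms on the right and using Bessel's inequality, we get
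\begin{equation*}
\sum_{j\in J}\lambda_j\leq\sum_{j\in J}\lambda_j\sum_i\snorm{z_ie_j}_L^2 .
\end{equation*}
By \eqref{eq:separate}, $J$ is empty. So the image of $q$ is $\preceq0$.

Now suppose that an irreducible factor $g_1$ of $g$ divides every element of $U$. Evaluation at a zero of $g_1$ then factors through $E_0$, so $q\leq0$ at that point. Also $X-\sabs{t}^2\geq0$ there, so \eqref{eq:modg} gives $p=0$. Hence $g_1$ divides $p$, contrary to Lemma~\ref{lemma:modg}.
\end{proof}

We restate the result in terms of matrices. Let $\mathbf t$ be the column with entries $1,t,\ldots,t^{m-1}$. Let $T(z)$ be the companion matrix of $g$, so that $t\,\mathbf t=T(z)\mathbf t$ modulo $g$. Its eigenvalues are the $a_j(z)$. Write $u=\bu(z)\mathbf t$. The columns of the matrix $\bu$ are homogeneous polynomials of degrees $m,m-1,\ldots,1$, and \eqref{eq:contraction} says
\begin{equation} \label{eq:intertwine}
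\bu(z)T(z)=A(z)\bu(z).
\end{equation}

The matrix $\bu$ has rank $m$ at a generic point. Indeed, the $\C(z)$-span of the entries of $u$ in $\C(z)[t]/(g)$ is invariant under multiplication by $t$, so it is an ideal. If it were a proper ideal, then by Gauss's lemma some irreducible factor of $g$ would divide all the entries of $u$.

\section{Bounding the invariants} \label{section:bound}

Write $\partial_i=\partial/\partial z_i$, $\Delta=\sum\partial_i\bar\partial_i$, and $\sR=\sum z_i\partial_i$. On smooth functions whose derivatives all have polynomial growth, the adjoint of $\partial_i$ in $L^2(\gamma)$ is $z_i-\bar\partial_i$. In particular,
\begin{equation} \label{eq:ibp}
\int z_i\psi\,d\gamma=\int\bar\partial_i\psi\,d\gamma,
\qquad\text{and}\qquad
\sum_i\int\sabs{\partial_i\chi}^2d\gamma=\nu\int\sabs{\chi}^2d\gamma
\quad\text{for }\chi\in V_\nu .
\end{equation}

The next lemma is the infinitesimal form of a correlation inequality of Barthe and Cordero-Erausquin~\cite{BCE}. We include their argument.

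\begin{lemma} \label{lemma:correlation}
Let $\phi$ be a smooth plurisubharmonic function on $\C^n$ whose derivatives all have polynomial growth, and let $\chi\in V_\nu$. Then
\begin{equation*}
\int(\Delta\phi)\,\sabs{\chi}^2d\gamma\leq\int(\sR\phi)\,\sabs{\chi}^2d\gamma .
\end{equation*}
\end{lemma}

\begin{proof}
Put $\sL=\sum\partial_i^*\partial_i=\sR-\Delta$ and $\bar\sL=\sum\bar\partial_j^*\bar\partial_j$. Since $\partial_i$ commutes with $\bar\partial_j^*$, we have $\sum_{i,j}(\partial_i\bar\partial_j)^*\partial_i\bar\partial_j=\sL\bar\sL$. On functions invariant under $z\mapsto e^{i\vartheta}z$, the operators $\sL$ and $\bar\sL$ agree. The function
\begin{equation*}
w_s(z)=\int\bigl\lvert\chi\bigl(e^{-s/2}z+\sqrt{1-e^{-s}}\,y\bigr)\bigr\rvert^2d\gamma(y),\qquad s\geq0,
\end{equation*}
is a plurisubharmonic polynomial with this invariance, and $\frac{\partial}{\partial s}w_s=-\sL w_s$. So $\alpha(s)=\int\phi\,w_s\,d\gamma$ satisfies
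\begin{equation*}
\alpha''(s)=\int\phi\,\sL\bar\sL w_s\,d\gamma
=\int\sum_{i,j}\partial_i\bar\partial_j\phi\;\overline{\partial_i\bar\partial_jw_s}\,d\gamma\geq0,
\end{equation*}
as the last integrand is the trace of a product of two positive semidefinite matrices. Thus $\alpha$ is convex and bounded on $[0,\infty)$. Hence $\int(\sL\phi)\sabs{\chi}^2d\gamma=-\alpha'(0)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Normalize $\chi$ so that $d\mu=\sabs{\chi}^2d\gamma$ is a probability measure, and put $\kappa=\frac d2+\nu$. Fix $\epsilon\in(0,1)$, a number $\theta>1$ with $\epsilon\theta<1$, and an integer $K\geq2$. Take $\bu$ and $A$ from section~\ref{section:contraction}, and define $\bu_k=\sqrt{\epsilon^k/k!}\;\bu\,T^k$ for $0\leq k\leq K$. By \eqref{eq:intertwine},
\begin{equation} \label{eq:levels}
\bu_k=\sqrt{\epsilon/k}\;\bu_{k-1}T=\sqrt{\epsilon/k}\;A(z)\bu_{k-1}\qquad(k\geq1).
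\end{equation}

\emph{Step 1: choosing a metric.}
We use the variational principle behind the Kiefer--Wolfowitz equivalence theorem~\cite{KW}. For positive semidefinite matrices $\rho=(\rho_0,\ldots,\rho_K)$ with $\sum\tr\rho_k=m$, put $H_\rho=\sum\bu_k^*\rho_k\bu_k$. The function $\rho\mapsto\int\log\det H_\rho\,d\mu$ is upper semicontinuous by Fatou's lemma. It is finite when $\rho_0$ is positive definite, because $\bu$ has generic rank $m$. Let $\rho$ be a maximizer and $H=H_\rho$. Then $H$ is invertible almost everywhere.

For any competitor $\rho'$ and $0<s\leq\frac12$,
\begin{equation*}
\int\frac1s\log\det\bigl((1-s)I+sH^{-1}H_{\rho'}\bigr)\,d\mu\leq0 .
\end{equation*}
The integrand is at least $-2m\log2$, and it increases to $\tr(H^{-1}H_{\rho'})-m$ as $s$ decreases to $0$. Hence $\int\tr(H^{-1}H_{\rho'})\,d\mu\leq m$. Taking $\rho'$ with a single nonzero entry, of rank one, gives
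\begin{equation} \label{eq:gram}
\Gamma_k:=\int\bu_kH^{-1}\bu_k^*\,d\mu\leq I\qquad(0\leq k\leq K).
\end{equation}
Put $F_k=\rho_k^{1/2}\bu_k$ and $\tau_k=\tr\rho_k$. We have $\tr(\rho_k\Gamma_k)\leq\tau_k$, and both sides sum to $m$. Therefore
\begin{equation} \label{eq:mass}
\int\tr(F_kH^{-1}F_k^*)\,d\mu=\tau_k .
\end{equation}

\emph{Step 2: integration by parts.}
We claim that $S=\sum_kk\tau_k$ satisfies
\begin{equation} \label{eq:S}
S\leq\frac{\epsilon\theta}{1-\epsilon\theta}\,m\kappa .
\end{equation}
For $\delta>0$, let $F$ be the matrix obtained by stacking $F_0,\ldots,F_K$ and $\sqrt\delta\,I_m$. Then $H_\delta:=F^*F=H+\delta I$. For matrices of the same shape as $F$, define pointwise
\begin{equation*}
\langle Y,Y'\rangle=\tr(YH_\delta^{-1}Y'^*),\qquad\sabs{Y}^2=\langle Y,Y\rangle .
\end{equation*}
Thus $\sabs{F}^2=m$. Let $\Pi=I-FH_\delta^{-1}F^*$, the orthogonal projection onto the complement of the range of $F$, and let $\phi=\log\det H_\delta$. Since $F$ is holomorphic, differentiation gives
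\begin{equation} \label{eq:derivs}
\bar\partial_i(H_\delta^{-1}F^*)=H_\delta^{-1}(\partial_iF)^*\Pi,\qquad
\partial_i\phi=\langle\partial_iF,F\rangle,\qquad
\partial_i\bar\partial_j\phi=\langle\Pi\partial_iF,\Pi\partial_jF\rangle .
\end{equation}
In particular, $\phi$ is plurisubharmonic. All these functions are smooth, with derivatives of polynomial growth.

Let $W_i$ have the shape of $F$, with $k$th block $\sqrt{k\epsilon}\,\rho_k^{1/2}A_i\bu_{k-1}$ for $1\leq k\leq K$ and the other two blocks zero. By \eqref{eq:levels}, the $k$th block of $W=\sum z_iW_i$ is $kF_k$. By \eqref{eq:mass}, the number $S_\delta=\int\langle W,F\rangle\,d\mu$ increases to $S$ as $\delta$ decreases to $0$. By \eqref{eq:gram} and \eqref{eq:contraction},
\begin{equation} \label{eq:W}
\sum_i\int\sabs{W_i}^2d\mu\leq\sum_{k\geq1}k\epsilon\tr\Bigl(\rho_k\sum_iA_i\Gamma_{k-1}A_i^*\Bigr)\leq\epsilon\theta S .
\end{equation}

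Let $D$ be the diagonal matrix with entries $m,m-1,\ldots,1$, so that $\tr D=\frac{md}{2}$. As $\bu_k$ is a multiple of $A(z)^k\bu$, Euler's identity gives $\sR F_k=kF_k+F_kD$. Hence $\sR\phi=\langle W,F\rangle+\tr(DH_\delta^{-1}H)$. Since $0\leq H_\delta^{-1}H\leq I$, Lemma~\ref{lemma:correlation} yields
\begin{equation} \label{eq:energy}
\sum_i\int\sabs{\Pi\partial_iF}^2d\mu=\int\Delta\phi\,d\mu\leq S+\frac{md}{2}.
\end{equation}

By \eqref{eq:ibp} and \eqref{eq:derivs},
\begin{equation*}
S_\delta=\sum_i\int z_i\tr\bigl(\chi W_iH_\delta^{-1}F^*\bar\chi\bigr)\,d\gamma
=\sum_i\int\bigl\langle\chi W_i,\ \chi\,\Pi\partial_iF+(\partial_i\chi)F\bigr\rangle\,d\gamma .
\end{equation*}
The terms $\chi\,\Pi\partial_iF$ and $(\partial_i\chi)F$ are pointwise orthogonal. So the Cauchy--Schwarz inequality, with \eqref{eq:W}, \eqref{eq:energy}, and \eqref{eq:ibp}, gives
\begin{equation*}
S_\delta^2\leq\epsilon\theta S\Bigl(S+\frac{md}{2}+m\nu\Bigr)=\epsilon\theta S\,(S+m\kappa).
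\end{equation*}
Letting $\delta\to0$ proves \eqref{eq:S}.

\emph{Step 3: the eigenvalues.}
Put $H'=H-F_K^*F_K$. By \eqref{eq:levels} and \eqref{eq:gram},
\begin{equation*}
\int\tr(H^{-1}T^*H'T)\,d\mu=\sum_{k<K}\frac{k+1}{\epsilon}\tr(\rho_k\Gamma_{k+1})\leq\frac{S+m}{\epsilon}.
\end{equation*}
Let $\Omega_K$ be the set where $H$ is invertible and $\tr(F_KH^{-1}F_K^*)\leq K^{-1/2}$. By \eqref{eq:mass}, its complement has $\mu$-measure at most $K^{1/2}\tau_K\leq K^{-1/2}S$. On $\Omega_K$ we have $H'\geq(1-K^{-1/2})H$. Moreover, $\tr(H^{-1}T^*HT)$ is the squared Hilbert--Schmidt norm of $H^{1/2}TH^{-1/2}$, which is at least $\sum\sabs{a_j}^2$ by Schur's inequality. With \eqref{eq:S} we obtain
\begin{equation*}
(1-K^{-1/2})\int_{\Omega_K}\sum_j\sabs{a_j}^2\,d\mu
\leq m\Bigl(\frac{\theta\kappa}{1-\epsilon\theta}+\frac1\epsilon\Bigr).
\end{equation*}
The integrand does not depend on $K$ and is at most $m\snorm{z}^2$. Also $\mu(\Omega_K)\to1$, because the bound \eqref{eq:S} is uniform in $K$. Let $K\to\infty$ and then $\theta\to1$. For $\epsilon=1/(1+\sqrt\kappa)$, the right side becomes $m(1+\sqrt\kappa)^2$.
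\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
Let $\frac PG$ be in the form \eqref{eq:normalform}, and put $Q=\sum\sigma_kz_k^2$. We may assume $Q\neq0$. As $G$ has no linear terms,
\begin{equation} \label{eq:powersums}
\sum_ja_j=0,\qquad\sum_ja_j^2=-2Q .
\end{equation}

At $z=(0,\ldots,0,1)$, the numbers $y_j=\Im a_j$ lie in $(-1,1)$ and sum to zero. By \eqref{eq:powersums}, $\sigma_n\leq\frac12\sum y_j^2\leq\frac12\sum\sabs{y_j}$. The last quantity is the sum of $\sabs{y_j}$ over the positive $y_j$, and also over the negative ones. One of these two groups has at most $\ell$ members, so $\sigma_n<\ell$.

For the second bound put $I(r)=\int\sabs{Q}^rd\gamma$. Expanding $\int\sabs{e^{\sqrt x\,Q}}^2d\gamma$ for small $x>0$ gives
\begin{equation*}
\sum_{j\geq0}\frac{I(2j)}{(j!)^2}x^j=\prod_k(1-4\sigma_k^2x)^{-1/2}.
\end{equation*}
The logarithmic derivative of the right side has nonnegative coefficients and constant term $2\snorm{\sigma}^2$. Comparing coefficients, we find $I(\nu)\geq\nu\snorm{\sigma}^2I(\nu-2)$ for even $\nu\geq2$. Since $\log I$ is convex, $I(\nu+1)\geq\sqrt\nu\,\snorm{\sigma}\,I(\nu)$.

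Now $2\sabs{Q}\leq\sum\sabs{a_j}^2$ by \eqref{eq:powersums}. Theorem~\ref{thm:roots} with $\chi=Q^{\nu/2}$ therefore gives
\begin{equation*}
\snorm{\sigma}\leq\frac{d-1}{2}\cdot\frac{\bigl(1+\sqrt{d/2+\nu}\,\bigr)^2}{\sqrt\nu}.
\end{equation*}
As a function of a real variable $\nu$, the right side decreases wherever $\nu-\frac d2\leq\sqrt{d/2+\nu}$. In particular, it decreases on $[\frac d2,\frac d2+2]$. This interval contains an even integer, so the inequality also holds with $\nu=\frac d2$. That is the second bound in \eqref{eq:upper}.
\end{proof}

\section{Existence of maps with given invariants} \label{section:exist}

Every polynomial without zeros on $\overline{\bB_n}$ is a denominator in some degree; see Catlin--D'Angelo~\cite{CD} and~\cite{DAngelo}. To control the degree we use a strict version of \eqref{eq:modg}. Let $g$ be homogeneous and monic in $t$. A \emph{certificate of degree $k\geq1$} for $g$ is a form $h\succeq0$ on $R^g_{k-1}$ such that $(X-\sabs{t}^2)h\succ0$ on $R^g_k$. For example, $X^{k-1}$ is a certificate of degree $k$ for $g=t$.

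\begin{lemma} \label{lemma:build}
Suppose that $g$ has degree $d-1\geq1$ and has a certificate of degree $d$. Then $G=g(1,\cdot)$ is the denominator, in lowest terms, of a rational proper map of degree $d$ that takes $0$ to $0$.
\end{lemma}

\begin{proof}
Represent the certificate $h$ as a sum of squares of polynomials of degree less than $d-1$ in $t$. These polynomials vanish where $z=0$. Let $E$ be the space of homogeneous polynomials of degree $d$ in $(t,z)$ that vanish where $z=0$. The map $E\to R_d$ is onto with kernel $gV_1$, and $X\sabs{g}^2\succ0$ on this kernel. By (B), for small $\delta>0$,
\begin{equation*}
X\sabs{g}^2+\delta(X-\sabs{t}^2)h=\snorm{p}^2,
\end{equation*}
where the components of $p$ form a basis of $E$.

The map $P=p(1,\cdot)$ has degree $d$ and vanishes only at the origin, so $\frac PG$ is in lowest terms. At a zero of $G$ we have $\delta(X-1)h=\snorm{P}^2>0$, so $G$ has no zeros on $\overline{\bB_n}$. On the sphere, $\snorm{P}^2=\sabs{G}^2$. By the maximum principle, $\frac PG$ is a proper map of balls.
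\end{proof}

\begin{lemma} \label{lemma:product}
If $g_1$ has a certificate of degree $k$ and $g_2$ has a certificate of degree $k-\deg g_1$, then $g_1g_2$ has a certificate of degree $k$.
\end{lemma}

\begin{proof}
Let $h_1$ and $h_2$ be the certificates, and lift $h_1$ to a sum of squares on $R^{g_1g_2}_{k-1}$. Multiplication by $g_1$ embeds $R^{g_2}_{k-\deg g_1}$ in $R^{g_1g_2}_k$, with quotient $R^{g_1}_k$. By (B), the form $h_1+M\sabs{g_1}^2h_2$ is a certificate for large $M$.
\end{proof}

For $k\geq3$, let $\sQ_k$ be the set of $Q\in V_2$ for which some form $h_0\succ0$ on $V_{k-2}$ satisfies $(X^2-\sabs{Q}^2)h_0\succ0$ on $V_k$.

\begin{prop} \label{prop:quadrics}
Let $d\geq3$ and $\ell=\lfloor\frac{d-1}2\rfloor$. Each of the following polynomials is the denominator, in lowest terms, of a rational proper map of degree $d$ that takes $0$ to $0$:
\begin{enumerate}[(i)]
\item $1+Q$, where $Q\in\sQ_d$;
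\item $\prod_{j=1}^\ell(1+Q_j)$, where $Q_j\in\sQ_{2j+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q\in\sQ_k$. Modulo $t^2+Q$ we have $R_k=V_k\oplus tV_{k-1}$ and $\sabs{t}^4=\sabs{Q}^2$. For $h=(\eta X+\sabs{t}^2)h_0$,
\begin{equation*}
(X-\sabs{t}^2)h=(\eta X^2-\sabs{Q}^2)h_0+(1-\eta)\sabs{t}^2Xh_0 .
\end{equation*}
If $\eta<1$ is close to $1$, this form is $\succ0$ on $R_k$. So $t^2+Q$ has a certificate of degree $k$.

By repeated use of Lemma~\ref{lemma:product}, the polynomial $(t^2+Q)t^{d-3}$ has a certificate of degree $d$ in case (i). In case (ii), induction shows that $\prod_{j\leq i}(t^2+Q_j)$ has a certificate of degree $2i+1$. Hence $t^{d-1-2\ell}\prod_{j\leq\ell}(t^2+Q_j)$ has one of degree $d$. Now apply Lemma~\ref{lemma:build}.
\end{proof}

\begin{lemma} \label{lemma:fock}
Let $Q=\sum\sigma_iz_i^2$ with $0\leq\sigma_1\leq\cdots\leq\sigma_n$, and let $j\geq1$. If $\snorm{\sigma}^2+2j\sigma_n^2<2j+1$, then $Q\in\sQ_{2j+1}$.
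\end{lemma}

\begin{proof}
Give $V_k$ the norm of $L^2(\gamma)$. Then $X^k=k!\sum\sabs{e}^2$, where $e$ runs over an orthonormal basis of $V_k$. Let $N_k$ be the norm of multiplication by $Q$ from $V_{k-2}$ to $V_k$, with $N_1=0$. It follows that $(X^2-\sabs{Q}^2)X^{k-2}\succ0$ on $V_k$ exactly when $N_k^2<k(k-1)$.

The adjoint of multiplication by $Q$ is $Q(\partial)=\sum\sigma_i\partial_i^2$. The relation $[\partial_i^2,z_i^2]=4z_i\partial_i+2$ gives, for $\chi\in V_{k-2}$,
\begin{equation*}
\snorm{Q\chi}^2=\snorm{Q(\partial)\chi}^2+4\sum_i\sigma_i^2\snorm{\partial_i\chi}^2+2\snorm{\sigma}^2\snorm{\chi}^2 .
\end{equation*}
Hence $N_k^2\leq N_{k-2}^2+4(k-2)\sigma_n^2+2\snorm{\sigma}^2$. Summing over $k=3,5,\ldots,2j+1$, we get $N_{2j+1}^2\leq4j^2\sigma_n^2+2j\snorm{\sigma}^2<2j(2j+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Let $Q=\sum\sigma_iz_i^2$. By \eqref{eq:lower}, we can choose $\lambda_j>0$ with $\sum_{j\leq\ell}\lambda_j=1$ and $\lambda_j^2(\snorm{\sigma}^2+2j\sigma_n^2)<2j+1$. By Lemma~\ref{lemma:fock} and Proposition~\ref{prop:quadrics}, the polynomial $\prod(1+\lambda_jQ)=1+Q+\cdots$ is the denominator of a map of degree $d$ in the normal form \eqref{eq:normalform}. So $\sigma\in\sS_{n,d}$.

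For $\sigma=(0,\ldots,0,\sigma_n)$, condition \eqref{eq:lower} reads $\sigma_n<\ell$. This proves the sharpness.

Finally, suppose that $\sigma\neq0$ satisfies \eqref{eq:upper}. For $j\leq\ell$,
\begin{equation*}
\snorm{\sigma}^2+2j\sigma_n^2\leq(d-1)^2d\Bigl(\tfrac12(1+3^{-1/2})^4+\tfrac14\Bigr)<\tfrac72(d-1)^2d .
\end{equation*}
Since $\ell\geq\frac{d-1}3$ and $2\ell+1\geq\frac{3d}4$, we also have
\begin{equation*}
\sum_{j=1}^\ell\sqrt{2j+1}\geq\sqrt{2\ell+1}\sum_{j=1}^\ell\sqrt{j/\ell}
\geq\tfrac23\ell\sqrt{2\ell+1}\geq(d-1)\sqrt{d/27}.
\end{equation*}
So for $\frac1{10}\sigma$, the left side of \eqref{eq:lower} is at least $10/\sqrt{94.5}>1$.
\end{proof}

\section{Third degree maps} \label{section:cubic}

The necessity argument below starts from D'Angelo's Fourier identities and an average over sign changes, as does the two-variable argument in~\cite{Cubic}.

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
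We may assume that $Q=\sum\sigma_kz_k^2$ is nonzero. For nonnegative $b_1,\ldots,b_n$, put $B=\sum b_j\sabs{z_j}^2$. When $b_j>0$, let $E_j(b)$ denote the left side of \eqref{eq:cubic}. The form $X^2B$ is diagonal in the monomials. Its coefficient at $\sabs{z_j^3}^2$ is $b_j$, and its coefficient at $\sabs{z_jz_k^2}^2$ is $b_j+2b_k$ for $k\neq j$. By the Cauchy--Schwarz inequality, for $c>0$ and $b_j>0$,
\begin{equation} \label{eq:rankone}
c\,b_j\sabs{z_jQ}^2\preceq X^2B\qquad\text{if and only if}\qquad cE_j(b)\leq1 .
\end{equation}

Suppose that \eqref{eq:cubic} holds with all $b_j>0$. The polynomials $z_1Q,\ldots,z_nQ$ involve disjoint sets of monomials, so \eqref{eq:rankone} gives $c\sabs{Q}^2B\preceq X^2B$ for some $c>1$. Since $X^2B\succ0$ on $V_3$, we get $Q\in\sQ_3$. By Proposition~\ref{prop:quadrics}, $\sigma\in\sS_{n,3}$.

Conversely, let $\frac{P}{1+Q}$ be a cubic proper map in lowest terms with $P(0)=0$. Replace $P$ by $2^{-n/2}\bigoplus P(\pm z_1,\ldots,\pm z_n)$, which preserves all these properties. Write $P=P_1+P_2+P_3$ in homogeneous parts. Then $P_1=\sum z_jv_j$ with mutually orthogonal vectors $v_j$. Put $b_j=1-\snorm{v_j}^2$, which is nonnegative by the Schwarz lemma.

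In the identity $\snorm{P}^2=\sabs{1+Q}^2$ on the sphere, replace $z$ by $e^{i\vartheta}z$. Compare the coefficients of $e^{2i\vartheta}$ and of $1$, and homogenize:
\begin{equation*}
\langle P_3,P_1\rangle=XQ,\qquad
X^2\snorm{P_1}^2+X\snorm{P_2}^2+\snorm{P_3}^2=X^3+X\sabs{Q}^2 .
\end{equation*}
The first identity says that $\langle P_3,v_j\rangle=z_jQ$. Hence $b_j<1$, and $P_3=\sum\frac{z_jQ}{1-b_j}v_j+P_3'$ with $P_3'$ orthogonal to every $v_j$. The second identity becomes
\begin{equation*}
X^2B-\sum_j\frac{b_j}{1-b_j}\sabs{z_jQ}^2=X\snorm{P_2}^2+\snorm{P_3'}^2\succeq0 .
\end{equation*}
If $b=0$, then $P=(1+Q)P_1$, and the map is not in lowest terms. So $b\neq0$. By \eqref{eq:rankone}, $E_j(b)\leq1-b_j<1$ whenever $b_j>0$.

It remains to treat the set $J=\{k:b_k=0\}$. Any $j\notin J$ gives $\sum_{k\in J}\sigma_k^2\leq E_j(b)<1$. Replace the zero entries of $b$ by $\delta>0$ and let $\delta\to0$. For $j\notin J$, the new value of $E_j$ tends to $E_j(b)$. For $j\in J$, its limit is at most $\sum_{k\in J}\sigma_k^2$. So \eqref{eq:cubic} holds for small $\delta$.

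To get the norm bound, multiply \eqref{eq:cubic} by $\sigma_j^2$ and sum over $j$. Since $\frac{b_j}{b_j+2b_k}+\frac{b_k}{b_k+2b_j}\geq\frac23$, we find
\begin{equation*}
\snorm{\sigma}^2>\frac23\sum_j\sigma_j^4+\frac13\snorm{\sigma}^4\geq\frac{n+2}{3n}\snorm{\sigma}^4 .
\end{equation*}
Taking all $\sigma_j$ equal and all $b_j$ equal shows that the bound is sharp.
\end{proof}

\section{Orthogonally invariant denominators} \label{section:invariant}

Let $n\geq2$ and $Q_0=z_1^2+\cdots+z_n^2$. Let $\sH_j\subset V_j$ be the kernel of $\sum\partial_i^2$. We recall some facts about spherical harmonics; see \cite[Chapter IV]{SW}. First, $V_k=\bigoplus_iQ_0^i\sH_{k-2i}$. The $\sH_j$ are irreducible and pairwise inequivalent representations of the real orthogonal group $O(n)$. By the addition theorem, the polynomial
\begin{equation*}
Z_j=\sabs{Q_0}^j\,C_j\bigl(X/\sabs{Q_0}\bigr)
\end{equation*}
is an $O(n)$-invariant form that is $\succ0$ on $\sH_j$.

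\begin{lemma} \label{lemma:gegenbauer}
If $k\geq3$ and $0\leq\lambda<\xi_{n,k}$, then $\lambda Q_0\in\sQ_k$.
\end{lemma}

\begin{proof}
We use the Christoffel--Darboux formula in the way familiar from Levenshtein's bounds for codes~\cite{Levenshtein}. Put $\xi=\xi_{n,k}$. By interlacing, $C_j(\xi)>0$ for $j<k$. So the formula expresses $C_k(x)/(x-\xi)$ as a combination of $C_0,\ldots,C_{k-1}$ with positive coefficients. The terms whose index has the parity of $k$ add up to $\xi C_k(x)/(x^2-\xi^2)$. Thus
\begin{equation*}
\frac{C_k(x)}{x^2-\xi^2}=\sum_{j=k-2,\,k-4,\ldots}\alpha_jC_j(x),\qquad\alpha_j>0 .
\end{equation*}
The form $h_0=\sum\alpha_j\sabs{Q_0}^{k-2-j}Z_j$ is $\succ0$ on $V_{k-2}$. The form
\begin{equation*}
(X^2-\lambda^2\sabs{Q_0}^2)h_0=Z_k+(\xi^2-\lambda^2)\sabs{Q_0}^2h_0
\end{equation*}
is $\succ0$ on $V_k=\sH_k\oplus Q_0V_{k-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
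Sufficiency follows from Lemma~\ref{lemma:gegenbauer} and Proposition~\ref{prop:quadrics}.

Suppose that $\lambda\geq\xi_{n,d}$ and that $\frac{P}{1+\lambda Q_0}$ is a proper map of degree $d$ in lowest terms. By Schur's lemma, the average of $\snorm{P}^2$ over $O(n)$ equals $\sum_{j\leq d}Z_j\snorm{f_j(Q_0)}^2$. Here $f_j$ is a vector-valued polynomial in one variable, of degree at most $\frac{d-j}2$. In particular, $f_d$ is constant. Since $Q_0$ maps the sphere onto the closed unit disc, we obtain an identity of polynomials in $w$ and $\bar w$:
\begin{equation} \label{eq:disc}
\sum_{j\leq d}\sabs{w}^jC_j(1/\sabs{w})\,\snorm{f_j(w)}^2=\sabs{1+\lambda w}^2 .
\end{equation}

Put $w_0=-1/\lambda$. We have $C_j(\lambda)>0$ for $j<d$ and $C_d(\lambda)\geq0$. So \eqref{eq:disc} at $w=w_0$ gives $f_j(w_0)=0$ for $j<d$. Next regard $w$ and $\bar w$ as independent variables, and set $w=w_0$ and $\bar w=0$. As $C_d$ is monic, what remains of \eqref{eq:disc} is $\snorm{f_d}^2=0$. Hence the average of $\snorm{P}^2$ vanishes on the $O(n)$-invariant hypersurface $\{1+\lambda Q_0=0\}$. Then so does $P$, and the map is not in lowest terms.

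For $n=2$ the $C_k$ are multiples of the Chebyshev polynomials, so $\xi_{2,d}=\cos\frac\pi{2d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
The upper bound follows from (i). For the lower bound, apply Proposition~\ref{prop:quadrics}\,(ii) with $Q_j=\lambda_jQ_0$ and $0\leq\lambda_j<\xi_{n,2j+1}$. It shows that $(\lambda,\ldots,\lambda)\in\sS_{n,d}$ for $0\leq\lambda<\sum_{j\leq\ell}\xi_{n,2j+1}$. So $\beta(d)\geq\sum_{j\leq\ell}\sqrt n\,\xi_{n,2j+1}$ for every $n\geq2$.

For $n\geq3$, the Gegenbauer polynomials satisfy
\begin{equation*}
C_{k+1}=xC_k-\frac{k(k+n-3)}{(2k+n-2)(2k+n-4)}\,C_{k-1}.
\end{equation*}
As $n\to\infty$, the polynomials $n^{k/2}C_k(x/\sqrt n)$ therefore converge to the monic Hermite polynomials for the weight $e^{-x^2/2}$. Hence $\sqrt n\,\xi_{n,k}$ tends to the largest zero $\eta_k$ of the $k$th Hermite polynomial. It is classical that $\eta_k\sim2\sqrt k$; see \cite[Section 6.32]{Szego}. We conclude that
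\begin{equation*}
\beta(d)\geq\sum_{j=1}^\ell\eta_{2j+1}=\Bigl(\frac23+o(1)\Bigr)d^{3/2}.\qedhere
\end{equation*}
\end{proof}

\end{document}
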